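\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\frakm}{{\mathfrak m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\title{Semialgebraic Splines in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Voronoi mesh in $\R^k$ has as its cells the regions where one of finitely many polynomials of degree $n$ is smallest. When $n=1$, these meshes include all simple polyhedral decompositions of $\R^k$ for $k\geq 3$. We determine the dimension of the space of splines of large degree on a generic Voronoi mesh, in any number of variables and for any order of smoothness. It is a sum of universal contributions from clusters of at most $k{+}1$ cells. This holds beyond a degree that is linear in the smoothness and depends only on the local structure of the mesh. We evaluate contributions by trading the smoothness conditions for monomial conditions and one derivation. The result is a closed formula for trivariate splines of every order of smoothness, and for continuous splines in every dimension.
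\end{abstract}

\maketitle

\section{Introduction}

A semialgebraic spline is a function that is polynomial on each cell of a mesh whose walls are pieces of algebraic hypersurfaces. The basic problem is to find the dimension of the space of splines with smoothness $r$ and degree at most $d$.

In the plane much is known when $d$ is large. Alfeld and Schumaker~\cite{AS} treated triangulations, and the range of their formula is still being improved~\cite{WD}. The homological methods of Billera, Rose, Schenck, and Stillman~\cite{Bi,BR,SS} led to a formula for polygonal meshes~\cite{MS}. Curved edges go back to Wang~\cite{Wa} and Stiller~\cite{Sti}. DiPasquale, Sottile, and Sun~\cite{DSS} found the Hilbert polynomial for one interior vertex in two cases, one being that the edge forms lie in a pencil. DiPasquale and Sottile~\cite{DiPS} then treated planar meshes that are generic or come from a net.

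Far less is known in three or more variables. For polyhedral meshes, the three leading coefficients of the Hilbert polynomial are known~\cite{BR,MS,DiP2}. For tetrahedral meshes there are the generic $C^1$ formula of Alfeld, Schumaker, and Whiteley~\cite{ASW} and bounds for general $r$~\cite{DV}. Exact formulas for all $r$ concern special meshes, such as the Alfeld split of a simplex~\cite{Sch}. It is observed in~\cite{DSS} that the algebraic formalism for curved meshes carries over to higher dimensions, but we know of no dimension formulas there.

We solve the problem in large degree for generic Voronoi meshes, with flat or curved walls. On these meshes the three walls around a cell of codimension two lie in a pencil, so they are the higher-dimensional form of the pencil case of~\cite{DSS}. They include the Voronoi diagram of general points and generic simple polyhedral meshes, which are dual to triangulations. In $\R^3$ we obtain a closed formula for every $r$ (Theorem~\ref{T:three}). It involves only the numbers of six small subgraphs of the dual graph. In $\R^k$ we reduce the problem, for each $r$, to a finite list of computations that do not depend on the mesh (Theorem~\ref{T:cluster}). We carry these out for all $k$ when $r=0$. We do not obtain closed forms for all of them when $k\geq 4$ and $r\geq 1$, and we do not treat tetrahedral meshes.

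Section~\ref{S:modules} introduces Voronoi meshes and compares their spline modules with modules attached to graphs. In Section~\ref{S:cluster} we expand the Hilbert polynomial as a sum over small clusters of cells. Section~\ref{S:weights} gives a monomial model for the modules and deduces the closed formulas. In Section~\ref{S:reg} we bound the degree from which the formulas hold, and show that splines of those degrees are sums of splines with small support. Section~\ref{S:examples} contains examples, including one that marks the limit of the method.

\section{Spline Modules}\label{S:modules}

Fix integers $k\geq 2$, $n\geq 1$, and $r\geq 0$, and set $m:=r+1$. Let $\Omega\subset\R^k$ be a nonempty open set and let $p_1,\dotsc,p_N$ be real polynomials of degree at most $n$. The {\sl Voronoi mesh} $\Delta$ has cells
\[
  \sigma_i\ :=\ \{x\in\Omega \mid p_i(x)\leq p_j(x)\mbox{ for all }j\}\,.
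\]
We discard the polynomials whose cells are empty and write $V:=\{1,\dotsc,N\}$. The {\sl dual graph} $\calG$ has vertex set $V$, with an edge $ij$ whenever $\sigma_i$ meets $\sigma_j$. For $U\subset V$, the induced subgraph is $\calG[U]$. A {\sl spline} is a function on $\Omega$ that agrees with a polynomial on each $\sigma_i$.

Let $S:=\R[x_0,\dotsc,x_k]$ and let $P_i\in S$ be the homogenization of $p_i$ in degree $n$. Call $\Delta$ {\sl generic} if, for every forest on the vertex set $V$, the forms $P_i-P_j$ indexed by its edges have linearly independent differentials at each of their common zeroes in $\C^{k+1}\smallsetminus\{0\}$. By Euler's identity these differentials annihilate the radial direction, so there is no such zero when the forest has more than $k$ edges. By Bertini's theorem, the condition holds on a dense Zariski open set of lists $(p_1,\dotsc,p_N)$.

\begin{example}
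When $n=1$, Voronoi meshes are power diagrams. For $k\geq 3$, every simple polyhedral decomposition of $\R^k$ is one~\cite{Da,Au}. The classical Voronoi diagram of points $a_i$ has $p_i=|a_i|^2-2a_i\cdot x$. It is generic for general points. Indeed, the possible forms $P_i$ lie in no affine hyperplane of $S_1$, so we may add the edges of a forest one leaf at a time and keep up to $k{+}1$ differences independent. When $n=2$ we obtain the anisotropic diagrams of~\cite{BWY}, which are generic for general metrics, centers, and weights.
\end{example}

From now on $\Delta$ is generic. The following is the criterion of Wang~\cite{Wa} in our setting.

\begin{lemma}\label{L:smooth}
Polynomials $(f_i\mid i\in V)$ define a $C^r$ spline if and only if $(p_i-p_j)^m$ divides $f_i-f_j$ for every edge $ij$ of $\calG$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, let $B$ index the cells containing $x$, and fix $l\in B$. The differences $p_i-p_l$ for $i\in B\smallsetminus\{l\}$ are part of a system of coordinates at $x$, in which the cells are cut out by linear inequalities. So each cell is the closure in $\Omega$ of its interior, and two cells that meet share a nonempty open piece of the hypersurface $p_i=p_j$. This hypersurface is smooth in $\C\PP^k$ and hence irreducible, and the piece is Zariski dense in it. If the spline is $C^r$, then $f_i-f_j$ vanishes to order $m$ along the piece, which gives the divisibility. Conversely, divisibility implies that the $f_i$ for $i\in B$ have the same Taylor polynomial of order $r$ at $x$. As this holds at every point, the spline is $C^r$.
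\end{proof}

After homogenizing, the space of $C^r$ splines of degree at most $d$ becomes the degree $d$ part $C^r_d(\Delta)$ of the {\sl spline module}
\[
  C^r(\Delta)\ :=\ \{F\in S^V \mid (P_i-P_j)^m\mbox{ divides }F_i-F_j\mbox{ for all }ij\in\calG\}\,.
\]
For $U\subset V$, let $C_U$ be the submodule where $F_i=0$ for all $i\notin U$. Write $\calC_U$ for its sheaf on $\C\PP^k$, and $\calC:=\calC_V$. Divisibility is a local condition, so $H^0(\calC_U(d))=(C_U)_d\otimes\C$.

We compare these with modules that depend only on a graph. Let $H$ be a graph with vertex set $W$, and let $T:=\R[t_i\mid i\in W]$. Define
\[
  D(H)\ :=\ \{f\in T^W \mid (t_i-t_j)^m\mbox{ divides }f_i-f_j\mbox{ for all }ij\in H\}\,,
\]
and let $D_U(H)$ be the submodule supported on $U\subset W$. This is a module of generalized splines~\cite{GTV}. It is also the module of derivations of the graphic arrangement of $H$ with constant multiplicity $m$~\cite{DiP3}. Write its Hilbert series as
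\[
  \sum_d \dim D(H)_d\;q^d\ =\ \frac{K_H(q)}{(1-q)^{\dim T}}\,.
\]
The polynomial $K_H$ does not change if we adjoin variables to $T$, or replace $T$ by the subring generated by the differences $t_i-t_j$. For the empty graph it is zero.

The next lemma is a local version of the flatness argument used for pencils in~\cite{DSS} and nets in~\cite{DiPS}.

\begin{lemma}\label{L:pullback}
Substituting $P_i$ for $t_i$ in a graded free resolution of $D_U(\calG)$ gives a resolution of the sheaf $\calC_U$, in which $T(-a)$ is replaced by $\calO(-na)$.
\end{lemma}

\begin{proof}
Extend scalars to $\C$. Let $x\in\C^{k+1}$ be nonzero, with local ring $\calO_x$, and let $T'$ be the localization of $T$ at the point $(P_i(x)\mid i\in V)$. Let $\calG_x$ be the spanning subgraph of $\calG$ with the edges $ij$ for which $P_i(x)=P_j(x)$. Let $T_x\subset T$ be the polynomial ring generated by the corresponding differences $t_i-t_j$, and let $M$ be the module $D_U(\calG_x)$ formed over $T_x$.

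The ring $T'$ is flat over $T_x$. So is $\calO_x$, because genericity, applied to a spanning forest of $\calG_x$, says that the map from $\C^{k+1}$ to $\operatorname{Spec}T_x$ is smooth at $x$. The remaining edges have forms that are units in $T'$ and in $\calO_x$, so they impose no conditions. Flat base change preserves kernels, and thus
\[
  D_U(\calG)\otimes_T T'\ =\ M\otimes_{T_x}T'
  \qquad\mbox{and}\qquad
  C_U\otimes_S\calO_x\ =\ M\otimes_{T_x}\calO_x\,.
\]
It follows that $\Tor^T_j(D_U(\calG),\calO_x)=\Tor^{T_x}_j(M,\calO_x)$. This vanishes for $j>0$, and equals $C_U\otimes_S\calO_x$ for $j=0$.
\end{proof}

Let $\Pi$ be the linear map from polynomials in $q$ to polynomials in $d$ given by
\[
  \Pi(q^a)\ :=\ \tbinom{d-na+k}{k}\,.
\]
Here and below, such binomial coefficients are polynomials in $d$. Multiplication by $1-q$ corresponds to a difference operator of step $n$, so that
\begin{equation}\label{Eq:Pi}
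  \Pi\bigl((1-q)^k u(q)\bigr)\ =\ n^k u(1)
  \qquad\mbox{and}\qquad
  \Pi\bigl((1-q)^{k+1}u(q)\bigr)\ =\ 0\,.
\end{equation}
Taking Euler characteristics in Lemma~\ref{L:pullback} gives the following.

\begin{corollary}\label{C:HP}
The Hilbert polynomial of $C^r(\Delta)$ is $\Pi(K_\calG)$.
\end{corollary}

\section{Reduction to small clusters}\label{S:cluster}

The polynomial $K_\calG$ comes from a module over a ring with as many variables as $\Delta$ has cells. We show that only its contributions from small subgraphs survive in Corollary~\ref{C:HP}. Define the {\sl weight} of a graph $H$ with vertex set $W$ to be
\[
  w_H\ :=\ \sum_{X\subset W}(-1)^{|W\smallsetminus X|}K_{H[X]}\,.
\]
A {\sl block} is a graph that is a single vertex, a single edge, or is 2-connected.

\begin{lemma}\label{L:weights}
Let $H$ be a nonempty graph with vertex set $W$.
\begin{enumerate}
\item If $H$ is not a block, then $w_H=0$.
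\item The weight $w_H$ is divisible by $(1-q)^{|W|-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form all modules over $T=\R[t_i\mid i\in W]$. If $H$ is not a block, then $W$ is a union of proper subsets $W_1$ and $W_2$ sharing at most one vertex, with each edge lying in one of them. For $X\subset W$ and $X_i:=X\cap W_i$, the sequence
\[
  0\to D(H[X])\to D(H[X_1])\oplus D(H[X_2])\to D(H[X_1\cap X_2])\to 0
\]
is exact, the last map being onto because constant lists are splines. Thus $K_{H[X]}$ is a signed sum of three terms, each depending only on the intersection of $X$ with a fixed proper subset of $W$. The alternating sum of such a term over all $X$ vanishes. This proves~(1).

For~(2), the restriction maps $D(H[X])\to D(H[X\smallsetminus\{i\}])$ form a commutative cube. The alternating sum of the Hilbert series in its total complex is $\pm w_H/(1-q)^{|W|}$. Localize at a point of $\C^W$ whose coordinates are not all equal, and partition $W$ into classes $B$ according to the value of the coordinate. Edges between different classes impose no conditions, so the cube splits as the direct sum over $B$ of the cubes $X\mapsto D(H[X\cap B])$. Choose a vertex outside $B$. In the summand for $B$, the maps that forget this vertex are isomorphisms, so its total complex is exact.

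The homology of the total complex is therefore supported on a line. Its Hilbert series has at most a simple pole at $q=1$, which proves~(2).
\end{proof}

\begin{theorem}\label{T:cluster}
Let $\Delta$ be a generic Voronoi mesh in $\R^k$. The Hilbert polynomial of $C^r(\Delta)$ is
\[
  \sum_U \Pi\bigl(w_{\calG[U]}\bigr)\,,
\]
the sum over the sets $U$ of at most $k{+}1$ cells for which $\calG[U]$ is a block.
\end{theorem}

\begin{proof}
M\"obius inversion gives $K_\calG=\sum_{U\subset V}w_{\calG[U]}$. Apply $\Pi$ and use Corollary~\ref{C:HP}. By Lemma~\ref{L:weights} and~\eqref{Eq:Pi}, a term vanishes if $\calG[U]$ is not a block or if $|U|\geq k+2$.
\end{proof}

For given $k$ and $r$ only finitely many weights occur. Each is found from the Hilbert series of explicit modules in at most $k$ variables, and it depends on neither $n$ nor the mesh.

\begin{example}\label{Ex:small}
A vertex has $K_H=1$ and an edge has $K_H=1+q^m$. For a triangle, $D(H)$ is the direct sum of $T$ and the module of syzygies on the $m$th powers of three binary linear forms. The syzygies are free, generated in degrees $\lfloor 3m/2\rfloor$ and $\lceil 3m/2\rceil$~\cite[Thm.~3.1]{SS}. The three weights are thus
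\[
  1\,,\qquad q^m-1\,,\qquad\mbox{and}\qquad
  1-3q^m+q^{\lfloor 3m/2\rfloor}+q^{\lceil 3m/2\rceil}\,.
\]
When $k=2$, a triangle contributes $n^2\lceil 3m^2/4\rceil$. This is the multiplicity found in~\cite{DSS} for three curves in a pencil.
\end{example}

\section{Computing the weights}\label{S:weights}

Let $H$ be a graph with vertex set $W\neq\emptyset$. The forms $t_i-t_j$ are linearly dependent, which is what makes $D(H)$ difficult. We remove the dependencies at the cost of one more variable. The idea was suggested by the integral formulas for derivations of the braid arrangement in~\cite{BM,SY}.

\subsection{A monomial model}
Let $R:=\R[y_i\mid i\in W]$ and $\partial:=\sum_i\partial/\partial y_i$. The kernel of $\partial$ is the ring $A$ generated by the differences $y_i-y_j$. For any $i$ we have $R=A[y_i]$, and $\partial$ is the derivative with respect to $y_i$ over $A$. We identify $y_i-y_j$ with $t_i-t_j$, and form $D(H)$ over $A$.

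For $s\geq 0$, define
\[
  E^s\ :=\ \Bigl\{\Phi\in\bigoplus_{i\in W}R/\langle y_i^s\rangle \;\Big|\;
     \Phi_i\equiv\Phi_j \bmod \langle y_i,y_j\rangle^s\mbox{ for all }ij\in H\Bigr\}\,.
\]
The derivation induces a map $\partial\colon E^m\to E^{m-1}$ of degree $-1$.

For $a\in\N^W$, let $H_s(a)$ be the subgraph of $H$ with the vertices $i$ such that $a_i<s$ and the edges $ij$ such that $a_i+a_j<s$. Write $c(\Gamma)$ for the number of connected components of a graph $\Gamma$.

\begin{lemma}\label{L:model}
The kernel of $\partial\colon E^m\to E^{m-1}$ is $D(H)$. The space $E^s$ has a basis of elements $y^a{\bf 1}_U$, where $a\in\N^W$ and $U$ is a component of $H_s(a)$. Here $y^a{\bf 1}_U$ has entry $y^a$ at the vertices of $U$ and zero elsewhere.
\end{lemma}

\begin{proof}
The $A$-module $R/\langle y_i^m\rangle$ is free on $1,y_i,\dotsc,y_i^{m-1}$, so the kernel of $\partial$ on it is $A$. Since $\langle y_i,y_j\rangle=\langle y_i,y_i-y_j\rangle$, setting $y_i=0$ shows that $A\cap\langle y_i,y_j\rangle^m=(y_i-y_j)^mA$. This proves the first statement.

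The conditions defining $E^s$ are monomial, so $E^s$ is graded by $\N^W$. The monomial $y^a$ is nonzero modulo $y_i^s$ exactly when $a_i<s$. It is nonzero modulo $\langle y_i,y_j\rangle^s$ exactly when $a_i+a_j<s$. Thus the part of multidegree $a$ is the space of locally constant functions on $H_s(a)$.
\end{proof}

When $m=1$ we have $E^0=0$, and this settles the case of continuous splines. The basis is then closely related to the derivations that M\"uhlherr attaches to separators of a graph~\cite{Mu}. For $U\subset V$, let $b(U)$ be the number of vertices outside $U$ that are adjacent to $U$ in $\calG$.

\begin{theorem}\label{T:continuous}
Let $\Delta$ be a generic Voronoi mesh in $\R^k$. The Hilbert polynomial of $C^0(\Delta)$ is
\[
  \sum_U\ \sum_{j=0}^{|U|-1}(-1)^j\tbinom{|U|-1}{j}\tbinom{d-n(b(U)+j)+k}{k}\,,
\]
the outer sum over the nonempty connected sets $U$ of at most $k{+}1$ cells.
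\end{theorem}

\begin{proof}
A connected set $U$ is a component of $\calG_1(a)$ exactly when $a$ vanishes on $U$ and is positive on the vertices outside $U$ adjacent to $U$. These $a$ have generating function $q^{b(U)}/(1-q)^{N-|U|}$. As $A$ has $N-1$ variables, Lemma~\ref{L:model} gives
\[
  K_\calG\ =\ \sum_{U\ \rm connected}q^{b(U)}(1-q)^{|U|-1}\,.
\]
Now apply Corollary~\ref{C:HP} and~\eqref{Eq:Pi}.
\end{proof}

\subsection{Higher smoothness}
A graph is {\sl complete multipartite} if its vertices are partitioned so that two are adjacent exactly when they lie in different parts.

\begin{theorem}\label{T:multipartite}
If $H$ is complete multipartite, then $\partial\colon E^m\to E^{m-1}$ is surjective. Consequently, for every $m\geq 1$,
\[
  K_H\ =\ (1-q)^{|W|-1}\sum_{a\in\N^W}
     \Bigl(c\bigl(H_m(a)\bigr)-q\,c\bigl(H_{m-1}(a)\bigr)\Bigr)q^{|a|}\,.
\]
\end{theorem}

\begin{proof}
Fix $a$ and set $\Gamma:=H_{m-1}(a)$. We show that $y^a{\bf 1}_U$ lies in the image for each component $U$ of $\Gamma$.

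Suppose first that $U=\{i\}$ is an isolated vertex. Let $\Psi\in A[y_i]$ be the antiderivative of $y^a$ without constant term. For each neighbor $j$ of $i$ in $H$ we have $a_i+a_j\geq m-1$. Hence $y^a$ is an $A$-linear combination of products $y_i^u(y_i-y_j)^v$ with $u+v\geq m-1$. Integration raises $u$ by one, so $\Psi\in\langle y_i,y_j\rangle^m$. Thus the list with entry $\Psi$ at $i$ and zero elsewhere lies in $E^m$, and it maps to $y^a{\bf 1}_U$.

Next, the sum of the $y^a{\bf 1}_U$ over all components of $\Gamma$ is the constant list $y^a$. This is the image of a constant list, given by any antiderivative of $y^a$.

It remains to see that $\Gamma$ has at most one component that is not an isolated vertex. Among the nonisolated vertices choose $i$ with $a_i$ minimal, and let $jl$ be an edge of $\Gamma$ not containing $i$. Since $j$ and $l$ lie in different parts, $i$ is adjacent in $H$ to one of them, say $j$. Then $a_i+a_j\leq a_l+a_j<m-1$, so $ij$ is an edge of $\Gamma$. Thus every edge of $\Gamma$ lies in the component of $i$, and $\partial$ is surjective.

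The formula follows by taking Hilbert series in Lemma~\ref{L:model}.
\end{proof}

For a graph $\Gamma$ whose vertices lie in $W$, set
\[
  \eta(\Gamma)\ :=\ \sum_{X\subset W}(-1)^{|W\smallsetminus X|}c(\Gamma[X])\,,
\]
where $\Gamma[X]$ is induced on those vertices of $\Gamma$ that lie in $X$. This vanishes if $\Gamma$ omits a vertex of $W$. The cancellation in the proof of Lemma~\ref{L:weights}(1) shows that it also vanishes if $\Gamma$ is not a block.

\begin{corollary}\label{C:weights}
If $H$ is complete multipartite, then
\[
  w_H\ =\ (1-q)^{|W|-1}\sum_{a\in\N^W}
     \Bigl(\eta\bigl(H_m(a)\bigr)-q\,\eta\bigl(H_{m-1}(a)\bigr)\Bigr)q^{|a|}\,.
\]
\end{corollary}

\begin{proof}
Each $H[X]$ is complete multipartite. In its formula from Theorem~\ref{T:multipartite} we may sum over $\N^W$ instead of $\N^X$, if we multiply by $(1-q)^{|W\smallsetminus X|}$. Now take the alternating sum over $X$.
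\end{proof}

\subsection{Trivariate splines}
There are three blocks with four vertices. They are the {\sl square} or 4-cycle, the {\sl diamond}, which is a square with one diagonal, and the complete graph, which we call a {\sl tetrahedron}. All three are complete multipartite.

For a mesh in $\R^3$, let $\phi_3$ be the number of cells, $\phi_2$ the number of adjacent pairs of cells, and $\tau$ the number of triangles in $\calG$. Let $\alpha$, $\beta$, and $\gamma$ be the numbers of induced squares, diamonds, and tetrahedra in $\calG$. Set
\[
  a_m:=\frac{2m^3+m}{3}\,,\qquad
  (b_m,\,c_m):=\begin{cases}
    \Bigl(\dfrac{m^3+2m}{12},\ \dfrac{m^3}{2}\Bigr) & m\mbox{ even},\\[10pt]
    \Bigl(\dfrac{m^3-m}{12},\ \dfrac{m^3+m}{2}\Bigr) & m\mbox{ odd}.
  \end{cases}
\]

\begin{theorem}\label{T:three}
Let $\Delta$ be a generic Voronoi mesh in $\R^3$ defined by polynomials of degree $n$. For every $r\geq 0$, with $m=r+1$, the Hilbert polynomial of $C^r(\Delta)$ is
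\begin{multline*}
  (\phi_3-\phi_2+\tau)\tbinom{d+3}{3}\ +\ (\phi_2-3\tau)\tbinom{d-nm+3}{3}\\
  +\ \tau\tbinom{d-n\lfloor 3m/2\rfloor+3}{3}\ +\ \tau\tbinom{d-n\lceil 3m/2\rceil+3}{3}
  \ +\ n^3\bigl(a_m\alpha+b_m\beta-c_m\gamma\bigr)\,.
\end{multline*}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:cluster} and Example~\ref{Ex:small}, the blocks with at most three vertices give the binomial terms. Let $H$ be a block on the vertices $1,2,3,4$.

Counting the components of induced subgraphs, $\eta$ has the value $1-4+8-4=1$ on a square, $1-4+7-4=0$ on a diamond, and $1-4+6-4=-1$ on a tetrahedron. Let $\Lambda_s$ be the number of $a\in\N^4$ for which $H_s(a)$ is a square, minus the number for which it is a tetrahedron. Both numbers are finite. By Corollary~\ref{C:weights} and~\eqref{Eq:Pi},
\[
  \Pi(w_H)\ =\ n^3(\Lambda_m-\Lambda_{m-1})\,.
\]

Let $H$ be the square with parts $\{1,2\}$ and $\{3,4\}$. Then $H_s(a)=H$ exactly when $\max(a_1,a_2)+\max(a_3,a_4)<s$. There are $2i+1$ pairs with maximum $i$, and so
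\[
  \Lambda_m-\Lambda_{m-1}\ =\ \sum_{i+j=m-1}(2i+1)(2j+1)\ =\ \frac{2m^3+m}{3}\,.
\]

Let $H$ be the diamond obtained by adding the edge $12$. Then $H_s(a)$ is a square exactly when the same inequality holds and $a_1+a_2\geq s$. With $u:=s-a_1$ and $v:=s-a_2$, these conditions say that $u,v\geq 1$, that $u+v\leq s$, and that $a_3,a_4<\min(u,v)$. Thus
\[
  \Lambda_m-\Lambda_{m-1}\ =\ \sum_{u+v=m,\ u,v\geq 1}\min(u,v)^2\,.
\]
This is $(m^3+2m)/12$ for even $m$ and $(m^3-m)/12$ for odd $m$.

Let $H$ be the tetrahedron. Then $H_s(a)$ is never a square, as two opposite sides would give $|a|<2s$ and the two missing diagonals would give $|a|\geq 2s$. So $\Lambda_{m-1}-\Lambda_m$ counts the $a$ whose two largest entries have sum $m-1$. Put $h:=\lfloor m/2\rfloor$. When these two entries differ, the smaller is some $j<h$, and the number of such $a$ is
\[
  4\sum_{j<h}\bigl((j+1)^3-j^3\bigr)\ =\ 4h^3\,.
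\]
They can be equal only when $m$ is odd, and then both equal $h$. This gives a further $(h+1)^4-h^4-4h^3$ vectors. The total is $m^3/2$ for even $m$ and $(m^3+m)/2$ for odd $m$.
\end{proof}

\begin{remark}
The three constants may be compared with known results. The number $a_m$ is the length of the quotient of a polynomial ring in three variables by the $m$th powers of four general linear forms, as follows from Stanley's theorem~\cite{Sta}. The number $c_m$ may also be computed from Terao's exponents for the braid arrangement~\cite{Te}, which Schenck used for the Alfeld split~\cite{Sch}. The number $b_m$ is the length of a module that arises for a planar triangulation with one totally interior edge and three slopes at each of its ends~\cite{DY}.
\end{remark}

\section{Hilbert Function and Regularity}\label{S:reg}

We now show when the Hilbert polynomials above give the dimension. For $U\subset V$, let $e(U)$ be the number of edges of $\calG$ with at least one vertex in $U$. Let $\epsilon$ be the maximum of $e(U)$ over connected sets of at most $k{+}1$ cells. If each cell has at most $F$ neighbors, then $\epsilon\leq(k{+}1)F$.

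\begin{theorem}\label{T:reg}
Let $\Delta$ be a generic Voronoi mesh in $\R^k$, and suppose that
\[
  d\ \geq\ n\bigl((r{+}1)\epsilon+k-1\bigr)-k\,.
\]
Then $\dim C^r_d(\Delta)$ equals the Hilbert polynomial of $C^r(\Delta)$. Moreover, $C^r_d(\Delta)$ is spanned by splines that are supported on connected sets of at most $k{+}1$ cells.
\end{theorem}

The proof resolves $\calC$ by sheaves of splines with small support, as DiPasquale did for polyhedral complexes~\cite{DiP1,DiP4}. To bound the regularity of these sheaves we use the approximation method of Derksen and Sidman~\cite{DeSi}. We include a proof of the case we need.

\begin{lemma}\label{L:approx}
Let $Q$ be a finitely generated graded module over a real polynomial ring $T$, generated in degree zero, and let $\rho\geq 0$. Suppose that linear forms $\ell_e$ span $T_1$, and that for each $e$ there is a graded surjection $Q\to Q_e$ whose kernel is annihilated by $\ell_e$, with $\reg Q_e\leq\rho-1$. Then $\reg Q\leq\rho$.
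\end{lemma}

\begin{proof}
We use induction on the number of variables, the case of none being clear. Let $\frakm$ be the irrelevant ideal. Choose a linear form $z$ whose annihilators in $Q$ and in all the $Q_e$ have finite length. For each of these modules $M$, the regularity of $M$ is the larger of the regularities of $M/zM$ and $(0:_Mz)$~\cite[Prop.~20.20]{Ei}. In particular, the surjections $Q/zQ\to Q_e/zQ_e$ satisfy the hypotheses over $T/\langle z\rangle$, and so $\reg(Q/zQ)\leq\rho$.

It remains to show that $H^0_\frakm(Q)$ vanishes in degrees above $\rho$. An element of $H^0_\frakm(Q)$ of degree at least $\rho$ maps to zero in each $Q_e$, so it is annihilated by $\frakm$. Let $f\in H^0_\frakm(Q)$ have degree greater than $\rho$. It maps to zero in $Q/zQ$, so $f=zg$. By the choice of $z$, we have $g\in H^0_\frakm(Q)$. As $\deg g\geq\rho$, we conclude that $f=zg=0$.
\end{proof}

\begin{lemma}\label{L:vanishing}
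If $d$ is as in Theorem~\ref{T:reg} and $|U|\leq k+1$, then $H^i(\calC_U(d))=0$ for all $i\geq 1$.
\end{lemma}

\begin{proof}
The sheaf $\calC_U$ is the direct sum of the sheaves for the components of $\calG[U]$, so we may assume that $U$ is connected.

Assign to each edge $e=ij$ meeting $U$ an integer $\mu_e\geq 0$, and put $\ell_e:=t_i-t_j$. Let $M(\mu)\subset T^U$ consist of the $f$ such that $\ell_e^{\mu_e}$ divides $f_i-f_j$ for all these edges, where $f_j:=0$ for $j\notin U$. We claim that $\reg\bigl(T^U/M(\mu)\bigr)\leq|\mu|-1$. For $\mu=0$ the quotient is zero. Otherwise we may replace $T$ by the subring generated by those $\ell_e$ with $\mu_e>0$, as this does not affect regularity. Lowering such a $\mu_e$ by one gives a module $M'$ with $\ell_eM'\subset M(\mu)\subset M'$. The claim follows from Lemma~\ref{L:approx} by induction on $|\mu|$.

Taking all $\mu_e=m$ gives $\reg D_U(\calG)\leq m\epsilon$. By Lemma~\ref{L:pullback}, $\calC_U$ has a resolution whose $j$th term is a sum of line bundles $\calO(-na)$ with $a\leq m\epsilon+j$. A line bundle on $\C\PP^k$ has no intermediate cohomology. So for $i\geq 1$ it suffices that $H^k(\calO(d-na))=0$ for the summands of term $k-i$. This holds because $d-n(m\epsilon+k-1)\geq-k$.
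\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
For $j\geq 0$, set
\[
  \calK_j\ :=\ \bigoplus_{(U_0,\dotsc,U_j)}\calC_{U_0\cap\dotsb\cap U_j}\,,
\]
the sum over all lists of $j{+}1$ subsets of $V$, each with at most $k{+}1$ elements. The alternating sums of the inclusions give a complex
\begin{equation}\label{Eq:Cech}
  \dotsb\ \longrightarrow\ \calK_1\ \longrightarrow\ \calK_0\ \longrightarrow\ \calC\ \longrightarrow\ 0\,.
\end{equation}
We show that it is exact at each point $x\in\C\PP^k$. Let $\calG_x$ be as in the proof of Lemma~\ref{L:pullback}. Only its edges impose conditions at $x$, so the stalk of $\calC_U$ is the direct sum of the stalks of $\calC_{U\cap B}$, where $B$ runs over the components of $\calG_x$. This splits the stalk of~\eqref{Eq:Cech} into one summand for each $B$. A spanning tree of $B$ has at most $k$ edges by genericity, so $|B|\leq k+1$. Inserting $B$ at the front of each list is then a contracting homotopy for that summand.

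Let $\calZ_j$ be the image of $\calK_j$ in~\eqref{Eq:Cech}, so that $\calZ_0=\calC$. By Lemma~\ref{L:vanishing}, $H^i(\calZ_j(d))\simeq H^{i+1}(\calZ_{j+1}(d))$ for $i\geq 1$. Cohomology vanishes above degree $k$, so all these groups are zero. For $j=0$ this gives $\dim C^r_d(\Delta)=\chi(\calC(d))$, which is the Hilbert polynomial. For $j=1$ it shows that $H^0(\calK_0(d))\to H^0(\calC(d))$ is surjective. The second statement follows on taking real parts and splitting each $U$ into its components.
\end{proof}

\begin{remark}
We do not expect the dependence on $\epsilon$ to be optimal. Linear growth in $n(r{+}1)$ cannot be avoided, since for a mesh with two adjacent cells the Hilbert function and polynomial differ in degree $n(r{+}1)-k-1$.
\end{remark}

\section{Examples}\label{S:examples}

We apply Theorem~\ref{T:three} to a mesh with eight vertices, and then look at what the monomial model gives beyond three dimensions.

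\begin{example}
Take the polynomials $0$ and $1\pm x_i$ for $i=1,2,3$, on a bounded open set containing $[-1,1]^3$. The cells are this cube and six truncated pyramids. A small general perturbation by polynomials of degree $n$ gives a generic mesh $\Delta$ with the same dual graph. That graph is complete multipartite with parts of sizes $1,2,2,2$, so
\[
  \phi_3=7,\quad \phi_2=18,\quad \tau=20,\quad \alpha=3,\quad \beta=24,\quad \gamma=8\,.
\]
Table~\ref{Ta:cube} lists the constants of Theorem~\ref{T:three} and the Hilbert polynomials for $n=1$.

\begin{table}[htb]
\caption{The perturbed cube with flat walls.}\label{Ta:cube}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|rrr|l|}\hline
$r$ & $a_m$ & $b_m$ & $c_m$ & Hilbert polynomial\\\hline
0 & 1 & 0 & 1 & $\frac16(7d^3-12d^2+35d+24)$\\
1 & 6 & 1 & 4 & $\frac16(7d^3-66d^2+221d+114)$\\
2 & 19 & 2 & 15 & $\frac16(7d^3-120d^2+755d-636)$\\
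3 & 44 & 6 & 32 & $\frac16(7d^3-174d^2+1517d-1974)$\\\hline
\end{tabular}
\end{table}

The tetrahedra of $\calG$ correspond to the vertices of the cube. The squares and diamonds correspond to no face of the mesh. Each records $n^3$ points of $\C\PP^3$ where the hypersurfaces underlying its walls meet. For $r\geq 1$, their contribution to the constant term exceeds that of the vertices in absolute value.
\end{example}

\begin{example}
Let $H$ be a cycle of length $L$, with edge forms $\ell_1,\dotsc,\ell_L$. Summing the jumps around the cycle identifies the cokernel of $A^W\to\bigoplus_e A/\langle\ell_e^m\rangle$ with $A/\langle\ell_1^m,\dotsc,\ell_L^m\rangle$. For the proper induced subgraphs, which are forests, the corresponding cokernel is zero. Hence $w_H$ is $(1-q)^{L-1}$ times the Hilbert series of this quotient, which is known by Stanley's theorem~\cite{Sta}.

For $L=6$ and $m=2$, the Hilbert function is $1,5,9,5$, with sum $20$. The formula of Corollary~\ref{C:weights} would give $17$, the number of nonempty independent sets in a hexagon. So $\partial$ is not surjective for every graph. By Lemma~\ref{L:model}, its cokernel is the only obstacle to an explicit formula in all dimensions.
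\end{example}

\begin{remark}
The proof of Theorem~\ref{T:multipartite} uses only that each $H_{m-1}(a)$ has at most one component containing an edge. When $m=2$, the graph $H_1(a)$ is an induced subgraph of $H$. It is then enough that $H$ has no induced pair of disjoint edges. This is true of every block with at most five vertices, and of its induced subgraphs. Thus Theorem~\ref{T:cluster} and the formula of Corollary~\ref{C:weights} also give the Hilbert polynomial of $C^1(\Delta)$ explicitly for every generic Voronoi mesh in $\R^4$.
\end{remark}

\end{document}
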